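\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mM}{\mathscr M}
\newcommand{\mW}{\mathscr W}
\newcommand{\mL}{\mathscr L}
\newcommand{\mA}{\mathscr A}
\newcommand{\mB}{\mathscr B}
\newcommand{\mC}{\mathscr C}
\newcommand{\mD}{\mathscr D}
\newcommand{\mG}{\mathscr G}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\Fam}{\operatorname{Fam}}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\pp}{\mathbin{\square}}
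\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\colim}{colim}

\title{Homotopy Theory of Higher Categories\\ without Cofibrant Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mM$ be an accessible cartesian model category. We show that the $\mM$-precategories form a model category, with Reedy or with injective cofibrations, if and only if $\mM$ is left proper. This model category is again accessible, left proper and cartesian, so Simpson's iteration of Segal's method needs neither tractability nor cofibrant generation. Examples show that the injective structure need not be tractable, and that the theorem becomes false if accessibility is simply omitted.
\end{abstract}

\section*{Preface}

Segal's description of loop spaces \cite{Segal} replaces a composition law by a simplicial object in which certain maps are weak equivalences. Tamsamani \cite{Tam} obtained weak $n$-categories by repeating this description, and Pelissier \cite{Pel} began to treat the repeated step as an operation on model categories. Simpson brought that program to its present form. If $\mM$ is a tractable left proper cartesian model category, he showed that the category $\PC(\mM)$ of $\mM$-precategories, with the Reedy cofibrations and the global weak equivalences, is again such a model category \cite[Theorem 21.3.2]{S}. Directly after this theorem he asks about the injective cofibrations: are they compatible with products, and is the resulting structure tractable?

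Bergner \cite{Bergner} treated enrichment over simplicial sets, and Lurie \cite{Lurie} constructed model structures on $\PC(\mM)$ under hypotheses which make every object of $\mM$ cofibrant. Stanculescu \cite{Stan} considered a fixed set of objects, and Haugseng \cite{Haug} compared precategories with enriched $\infty$-categories. All of these constructions start from a combinatorial model category. That excludes, for instance, spaces up to homotopy equivalence.

Our purpose is to find out which of Simpson's hypotheses are needed. The answer is Theorem \ref{main}:
\begin{quote}\em
Let $\mM$ be an accessible cartesian model category. The global weak equivalences, with either the Reedy or the injective cofibrations, define a model structure on $\PC(\mM)$ if and only if $\mM$ is left proper. Both structures are then accessible, left proper and cartesian.
\end{quote}
Thus no generating sets are required, nor any condition on the domains of cofibrations, while left properness is necessary. Simpson's first question has a positive answer. His second has a negative one (Proposition \ref{nontractable}), but this no longer prevents us from iterating.

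One would like to drop accessibility too. For every left proper cartesian $\mM$ we do prove all of the axioms for the Reedy structure except one factorization, and that one holds when the target is fibrant (Theorem \ref{almost}). In general, however, the remaining factorization does not exist (Theorem \ref{counter}).

The small object argument, on which Simpson's proof rests, is not available here. We replace it twice. To impose the Segal condition, we show that countably many of Simpson's generation steps suffice, because the condition involves only finite products. To factor arbitrary maps, we use the cloven maps of Garner, K\k{e}dziorek and Riehl \cite{GKR}. The passage from anodyne maps to weak equivalences follows Joyal and Cisinski \cite{Joyal,Cis}, and known facts about quasicategories take the place of Simpson's study of products and intervals. General results of Henry \cite{Henry} and Carmona \cite{Carmona} give localizations as semi-model categories; the point here is to decide when there is a Quillen model structure.

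Sections \ref{s:cart}--\ref{s:we} develop what is true for any cartesian $\mM$. Left properness enters in Section \ref{s:push}, and the model structure is constructed in Section \ref{s:model}. The counterexamples are in Section \ref{s:role}.

\section{Cartesian model categories}\label{s:cart}

This section fixes conventions and collects the results to be quoted later.

A model category is locally small, complete and cocomplete. Its factorizations need not be functorial. We write $\emptyset$ and $*$ for the initial and terminal objects, $B\cup^AC$ for a pushout, and $u\pp v$ for the pushout-product of two maps. A class of maps is \emph{saturated} if it is closed under pushouts, transfinite compositions and retracts.

\begin{definition}
A model category is \emph{cartesian} if it is cartesian closed, $*$ is cofibrant, and the pushout-product of two cofibrations is a cofibration, which is trivial if one of the two is trivial.
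\end{definition}

Throughout, $\mM$ denotes a cartesian model category. Finite products in $\mM$ preserve weak equivalences. Indeed they preserve trivial fibrations, which reduces us to cofibrant objects, where Ken Brown's lemma applies.

\begin{definition}[\cite{RosAcc,GKR}]
A weak factorization system on a locally presentable category is \emph{accessible} if it has a functorial factorization preserving $\kappa$-filtered colimits for some regular cardinal $\kappa$. A model category is \emph{accessible} if both of its weak factorization systems are.
\end{definition}

Every combinatorial model category is accessible. Recall that a combinatorial model category is \emph{tractable} if its generating cofibrations and trivial cofibrations can be chosen with cofibrant domains. We need the following lifting theorem.

\begin{theorem}[{\cite[Theorem 2.6]{GKR}, \cite{MR}}]\label{lift}
Let $F:\mC\to\mD$ be a colimit preserving functor between locally presentable categories, and $\mL$ the left class of an accessible weak factorization system on $\mD$. Then $F^{-1}\mL$ is the left class of an accessible weak factorization system on $\mC$. If $\mL$ is generated by a set, so is $F^{-1}\mL$.
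\end{theorem}

In simplicial sets, let $\partial_n$, $\lambda_{n,k}$ $(0<k<n)$ and $\sigma_n$ be the inclusions into $\Delta^n$ of the boundary, of an inner horn, and of the union of the edges $(i-1,i)$. Let $J$ be the nerve of the contractible groupoid on $\{0,1\}$, and $e:\{0\}\to J$ the inclusion. The first three of the following facts are in \cite{Joyal,Cis}, and the last is \cite[Lemma 3.5]{JT}.
\begin{itemize}
\item[(Q1)] Joyal's model structure is cartesian. Its cofibrations are the monomorphisms and its fibrant objects are the quasicategories. Inner anodyne maps and $e$ are trivial cofibrations. An inner fibration between quasicategories is a fibration if and only if it has the right lifting property for $e$, if and only if it induces an isofibration of homotopy categories.
\item[(Q2)] An edge of a quasicategory which is invertible in the homotopy category extends to $J$.
\item[(Q3)] The $\sigma_n$ are inner anodyne, and so is the pushout-product of an inner anodyne map with a monomorphism.
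\item[(Q4)] Suppose that a saturated class of monomorphisms contains the $\sigma_n$, and contains a monomorphism $k'$ whenever it contains $k$ and $k'k$. Then it contains the $\lambda_{n,k}$.
\end{itemize}
Call a monomorphism of simplicial sets \emph{wide} if it is bijective on vertices. The next lemma is a case of an observation of Stevenson \cite{Stev}.

\begin{lemma}\label{Jlemma}
For $n\geq1$ the map $e\pp\partial_n$ is inner anodyne.
\end{lemma}
\begin{proof}
It is a wide trivial cofibration into the quasicategory $J\times\Delta^n$. Factor it as an inner anodyne map followed by an inner fibration $q$. Then $q$ is a weak equivalence of quasicategories which is bijective on vertices, so it induces an isomorphism of homotopy categories. By (Q1) it is a trivial fibration. The retract argument now applies.
\end{proof}

\section{Precategories}

We recall the objects of study, and describe the cells from which they are built.

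For a set $S$, the objects of $\Delta_S$ are the sequences $x=(x_0,\dots,x_n)$ in $S$; we call $n$ the \emph{length}. There is a map $x\phi\to x$ for each $\phi:[m]\to[n]$ in $\Delta$. An \emph{$\mM$-precategory} $A$ is a set $\Ob A$ with a functor $A:\Delta_{\Ob A}^{o}\to\mM$ taking the value $*$ on sequences of length $0$. A map $f:A\to B$ consists of a function on objects and natural maps $A(x)\to B(fx)$. These form the category $\PC(\mM)$. We say that $A$ is \emph{Segal} if all of the maps
\[
A(x_0,\dots,x_n)\to A(x_0,x_1)\times\dots\times A(x_{n-1},x_n)
\]
are weak equivalences. A \emph{level equivalence} is a map $f$ which is bijective on objects and such that each $A(x)\to B(fx)$ is a weak equivalence. Level equivalences preserve and reflect the Segal condition. A set is regarded as a coproduct of copies of the terminal precategory $*$.

Limits are computed on the sets of objects and on the values. For a colimit we take the colimit of the sets of objects and put
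\begin{equation}\label{colimit}
\bigl(\colim_i A_i\bigr)(z)=\colim_{(i,x)}A_i(x),
\end{equation}
where $x$ runs over the sequences in $\Ob A_i$ with image $z$ \cite[\S12.6]{S}. In particular, suppose $A\to B$ is bijective on objects. Then so is any pushout $C\to C\cup^AB$, and its value at $z$ is a pushout of $\coprod_{x\mapsto z}(A(x)\to B(x))$.

For a simplicial set $K$ and $V\in\mM$, let $K\otimes V$ be the precategory with set of objects $K_0$ and values
\[
(K\otimes V)(x)=\coprod_{\tau}V_\tau .
\]
Here $\tau$ runs over the simplices with sequence of vertices $x$, and $V_\tau$ is $*$ if $\tau$ is a degeneracy of a vertex and $V$ otherwise. A map $K\otimes V\to Z$ is a function $x:K_0\to\Ob Z$ together with a map from $V$ to
\[
Z(K,x):=\lim_{\tau:\Delta^n\to K}Z(x\tau).
\]
We abbreviate $K\otimes *$ to $K$. This functor of $K$ preserves colimits and finite products.

Given a wide monomorphism $k:K\to L$ and a map $u:U\to V$ in $\mM$, define the \emph{cell}
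\[
k\odot u:\ (K\otimes V)\cup^{K\otimes U}(L\otimes U)\longrightarrow L\otimes V .
\]
It is bijective on objects. Its values are coproducts indexed by simplices $\tau$ of $L$, the summand being $u$ if $\tau\notin K$ and an identity otherwise. A map $p:Z\to Y$ has the right lifting property for $k\odot u$ if and only if all of the maps
\[
p(k,x):Z(L,x)\to Z(K,x)\times_{Y(K,px)}Y(L,px)
\]
have it for $u$. The $p(\partial_n,x)$ with $n\geq1$ are the \emph{matching maps} of $p$. For fixed $u$, the wide $k$ such that $k\odot u$ lies in a given saturated class form a saturated class.

\begin{lemma}
The category $\PC(\mM)$ is cartesian closed. It is locally presentable if $\mM$ is.
\end{lemma}
\begin{proof}
The objects of $Z^A$ are the maps $A\to Z$. Let $f_0,\dots,f_n$ be such maps. A map $(\Delta^n\otimes V)\times A\to Z$ restricting to the $f_i$ is a natural family of maps
\[
V\times A(a_0,\dots,a_m)\to Z(f_{\phi(0)}a_0,\dots,f_{\phi(m)}a_m),\qquad \phi:[m]\to[n],
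\]
which is prescribed when $\phi$ is constant. As a functor of $V$, the set of these is represented by a small limit of exponentials in $\mM$. Call this limit $Z^A(f_0,\dots,f_n)$. Restricting a map $B\times A\to Z$ along the tautological maps $\Delta^n\otimes B(b)\to B$ gives a map $B\to Z^A$, and evaluation at $\phi=1$ gives the inverse construction. Local presentability is proved in \cite[\S12.6]{S}.
\end{proof}

\section{Cofibrations}

Here we construct the factorizations which do not involve the Segal condition.

The \emph{Reedy cofibrations} are the saturated class generated by $\emptyset\to*$ and by the cells $\partial_n\odot u$, for $n\geq1$ and $u$ a cofibration of $\mM$. This is Simpson's class; his notation for the cells is $R([n];u)$ \cite[\S15.6]{S}. An \emph{injective cofibration} is a map $A\to B$, injective on objects, such that
\[
A\sqcup(\Ob B-\Ob A)\to B
\]
is a cofibration at every sequence. These form a saturated class by \eqref{colimit}, and it contains the Reedy cofibrations.

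The letter $c$ stands for ``Reedy'', or also for ``injective'' when $\mM$ is accessible. If $c$ is omitted we mean Reedy. A \emph{level $c$-cofibration} is a $c$-cofibration which is bijective on objects. It is \emph{level trivial} if it is also a level equivalence.

\begin{proposition}\label{wfs}
Each of the following is the left class of a weak factorization system on $\PC(\mM)$, which is accessible if $\mM$ is:
\begin{center}
{\rm (1)} level $c$-cofibrations;\quad {\rm (2)} level trivial $c$-cofibrations;\quad {\rm (3)} $c$-cofibrations.
\end{center}
The right class of {\rm (3)} consists of the maps in the right class of {\rm (1)} which are surjective on objects. In the Reedy case, the right class of {\rm (1)} (resp.\ {\rm (2)}) consists of the maps whose matching maps are trivial fibrations (resp.\ fibrations), and {\rm (2)} is generated by the $\partial_n\odot u$ with $u$ a trivial cofibration.
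\end{proposition}
\begin{proof}
Start with the Reedy case and a map $f:A\to B$. For $n=1,2,\dots$ in turn, factor the matching map at each sequence $x$ of length $n$ as a cofibration $u_x:A(x)\to V_x$ followed by a trivial fibration, and attach all of the cells $\partial_n\odot u_x$ to $A$. This replaces $A(x)$ by $V_x$ and changes no value of smaller length. In the colimit we have factored $f$ as a cell complex followed by a map whose matching maps are trivial fibrations. The same procedure works with trivial cofibrations and fibrations. Applying the first version to $A\sqcup\Ob B\to B$ gives (3).

It remains to identify the left classes of the first two systems. For $p:Z\to Y$ let $p^*Y$ be the precategory on $\Ob Z$ with values $Y(px)$. Lifting a map which is bijective on objects against $p$ amounts to lifting it against $Z\to p^*Y$. Hence the first left class is (1). Next, Reedy's theorem \cite[Theorem 5.2.5]{Hovey}, applied to $Z\to p^*Y$, says the following.
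\begin{itemize}
\item[(R)] If the matching maps of $p$ are fibrations, then they are all trivial if and only if all of the maps $Z(x)\to Y(px)$ are weak equivalences.
\end{itemize}
So in the second factorization of a level trivial cofibration, the right factor has trivial fibrations as matching maps. The retract argument identifies the second left class with (2).

If $\mM$ is accessible, use its accessible factorizations. Each step above is then functorial, the cell at $x$ going to the cell at the image of $x$. For a $\kappa$-filtered diagram the index categories in \eqref{colimit} are $\kappa$-filtered, and the one for $z$ is cofinal in the one for $z\phi$. When $\kappa$ is large, such colimits commute with the finite limits in the matching maps, with the factorizations, and with the attachment of cells. So each step is accessible, and so is the colimit of the steps.

For the injective case, let $\mG$ be the category of sets equipped with an object of $\mM$ for each sequence of positive length, with no transition maps. It is locally presentable, and its colimits are given by \eqref{colimit}. Factoring each value separately gives two accessible weak factorization systems on $\mG$. Their left classes are the maps which are bijective on the underlying sets and are cofibrations, resp.\ trivial cofibrations, at each sequence. Theorem \ref{lift} for the forgetful functor $\PC(\mM)\to\mG$ gives (1) and (2), and (3) follows as before.
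\end{proof}

The maps in the right classes of (2) and (3) will be called \emph{level $c$-fibrations} and \emph{trivial $c$-fibrations}. The injective versions are contained in the Reedy ones. By (R), a trivial $c$-fibration which is bijective on objects is a level equivalence. Applying (1) to $\Ob A\to A$ gives such a trivial fibration $\wt A\to A$ with $\wt A$ Reedy cofibrant; we call it a \emph{cofibrant replacement}. The values of a cofibrant precategory are cofibrant in $\mM$.

\section{Products}

In this section we transfer the combinatorics of horns from simplicial sets to $\PC(\mM)$.

The \emph{anodyne} maps are the saturated class generated by the level trivial cofibrations, the cells $\lambda_{n,k}\odot u$ with $u$ a cofibration, and $e:\{0\}\to J$. They are Reedy cofibrations. An \emph{isofibration} is a map with the right lifting property for anodyne maps. We call $Z$ \emph{fibrant} if $Z\to*$ is an isofibration.

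\begin{lemma}\label{fibrant}
A precategory is fibrant if and only if it is level fibrant and Segal. A level fibration between fibrant objects which has the right lifting property for $e$ is an isofibration.
\end{lemma}
\begin{proof}
Suppose $Z$ is level fibrant. Then $Z(L,x)\to Z(K,x)$ is a fibration for every wide $K\to L$. The wide monomorphisms for which it is always a trivial fibration form a saturated class, with the cancellation property of (Q4). The Segal condition says that this class contains the $\sigma_n$. By (Q3) and (Q4) it does so if and only if it contains the $\lambda_{n,k}$. Finally, $Z\to*$ always has the lifting property for $e$, since $e$ has a retraction.

For a level fibration $p$ between fibrant objects, the fibrations $p(\lambda_{n,k},x)$ are trivial by 3 for 2. This gives the second statement.
\end{proof}

\begin{proposition}\label{product}
If $i$ and $j$ are Reedy cofibrations then so is $i\pp j$. It is anodyne if $i$ is.
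\end{proposition}
\begin{proof}
Products preserve colimits, so it suffices to treat generators, and $\emptyset\to*$ is a unit for $\pp$. Let $k:K\to L$ and $k':K'\to L'$ be wide. The projections define natural maps
\[
(L\times L')\otimes(V\times V')\to(L\otimes V)\times(L'\otimes V'),
\]
and hence a commutative square from $(k\pp k')\odot(u\pp u')$ to $(k\odot u)\pp(k'\odot u')$. Both arrows are bijective on objects, and their values are coproducts indexed by simplices $(\tau,\tau')$ of $L\times L'$. If $\tau\notin K$ and $\tau'\notin K'$, both summands are $u\pp u'$ and the square identifies them. Otherwise both summands are isomorphisms. So the square is a pushout.

Now $k\pp k'$ is wide, and is inner anodyne if $k$ is. Similarly $u\pp u'$ is a cofibration, trivial if $u$ is. This settles every case except $i=e$. There the same comparison shows that $e\pp(\partial_n\odot u)$ is a pushout of $(e\pp\partial_n)\odot u$, which is anodyne by Lemma \ref{Jlemma}.
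\end{proof}

\begin{corollary}\label{exponent}
For a Reedy cofibration $i:A\to B$ and an isofibration $Z\to Y$, the map $Z^B\to Z^A\times_{Y^A}Y^B$ is an isofibration. It is a trivial fibration if $i$ is anodyne. \qed
\end{corollary}

Let $N$ be the right adjoint of $K\mapsto K\otimes*$. An $n$-simplex of $NZ$ is a sequence $x$ of length $n$ with a map $*\to Z(x)$. As $*$ is cofibrant in $\mM$, the left adjoint takes monomorphisms to Reedy cofibrations and inner horn inclusions to anodyne maps. So $N$ preserves trivial fibrations, and takes isofibrations between fibrant objects to fibrations between quasicategories. Put
\[
\Fun(A,Z):=N(Z^A).
\]
It is a quasicategory when $A$ is cofibrant and $Z$ is fibrant.

Corollary \ref{exponent} also provides the \emph{path factorization}
\begin{equation}\label{path}
Z\to Z\times_YY^J\to Y
\end{equation}
of a map between fibrant objects. The first map is a section of a trivial fibration. The second is an isofibration, being the composite of pullbacks of $Y^J\to Y\times Y$ and $Z\to*$.

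\section{Generators and relations}

We now impose the Segal condition. The elementary step is that of \cite[\S16.4]{S}, performed at all sequences at once. No smallness is needed to make the process converge.

\begin{proposition}\label{seg}
Every cofibrant $A$ has an anodyne map $A\to\Seg(A)$, bijective on objects, to a fibrant precategory. If $\mM$ is accessible, it is the restriction of a natural transformation from the identity to an accessible endofunctor of $\PC(\mM)$.
\end{proposition}
\begin{proof}
Put $A_0=A$. Given $A_m$, factor the Segal map at each sequence $x$ of length $n\geq2$ as a cofibration followed by a weak equivalence,
\[
A_m(x)\xrightarrow{\ u_{m,x}\ }V_m(x)\xrightarrow{\ \sim\ }\Pi_m(x):=\prod_{i=1}^nA_m(x_{i-1},x_i).
\]
This defines a map from the domain of $\sigma_n\odot u_{m,x}$ to $A_m$. Attach all of these cells to obtain $A_{m+1}$, and put $A_\omega=\colim_mA_m$. The map $A\to A_\omega$ is anodyne by (Q3), and all of the $A_m$ are cofibrant.

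Fix $x$. The object $A_{m+1}(x)$ is obtained from $A_m(x)$ by attaching copies of the maps $u_{m,x'}$. One of these, coming from the top simplex of the cell at $x$, is $u_{m,x}$ attached along the identity. So we have a sequence of cofibrations between cofibrant objects
\[
A_0(x)\to V_0(x)\to A_1(x)\to V_1(x)\to\cdots .
\]
By the choice of attaching maps, the weak equivalences $V_m(x)\to\Pi_m(x)$ commute with the transition maps. The maps $\Pi_m(x)\to\Pi_{m+1}(x)$ are also cofibrations between cofibrant objects, since $\mM$ is cartesian. Therefore
\[
\colim_mV_m(x)\to\colim_m\Pi_m(x)
\]
is a weak equivalence \cite[Corollary 5.1.6]{Hovey}. Finite products commute with sequential colimits, so this is the Segal map of $A_\omega$ at $x$.

Let $\Seg(A)$ be a level fibrant replacement of $A_\omega$; it is fibrant by Lemma \ref{fibrant}. The construction makes sense for every $A$, and its accessibility is checked as in Proposition \ref{wfs}.
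\end{proof}

\section{Weak equivalences}\label{s:we}

It is convenient to define weak equivalences by mapping into fibrant objects, and then to compare with Simpson's definition.

Suppose two maps $A\to B$ between cofibrant objects become equal after composing with a trivial fibration. Then they are the ends of a homotopy $A\times J\to B$, so they induce homotopic maps $\Fun(B,Z)\to\Fun(A,Z)$. It follows that, for fibrant $Z$, the assignment $A\mapsto\Fun(\wt A,Z)$ is a contravariant functor to the homotopy category of quasicategories. Up to canonical isomorphism, it may be computed from any trivial fibration $\wt A\to A$ with cofibrant source. Let $\mW$ be the class of maps inverted by all of these functors.

\begin{lemma}\label{W}
The class $\mW$ is closed under retracts and finite products, and satisfies 3 for 2. If $gf$ and $hg$ are in $\mW$ then so is $f$. It contains the trivial fibrations, the level equivalences, and the anodyne maps between cofibrant objects. A cofibration between cofibrant objects which lies in $\mW$ has the left lifting property for isofibrations between fibrant objects.
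\end{lemma}
\begin{proof}
The statements about retracts and composites hold for isomorphisms, and hence for $\mW$. For products, $\wt A\times\wt B\to A\times B$ is a trivial fibration with cofibrant source, and $\Fun(\wt A\times\wt B,Z)=\Fun(\wt A,Z^{\wt B})$ with $Z^{\wt B}$ fibrant.

Trivial fibrations are in $\mW$ by construction, and anodyne maps between cofibrant objects by Corollary \ref{exponent}. A level equivalence lifts to a level equivalence of cofibrant replacements, which factors as a level trivial cofibration followed by a trivial fibration.

Finally let $A\to B$ be a cofibration in $\mW$ between cofibrant objects, and $Z\to Y$ an isofibration between fibrant objects. The restriction maps $\Fun(B,Z)\to\Fun(A,Z)$ and $\Fun(B,Y)\to\Fun(A,Y)$ are trivial fibrations. Hence so is the fibration
\[
\Fun(B,Z)\to\Fun(A,Z)\times_{\Fun(A,Y)}\Fun(B,Y).
\]
Its surjectivity on vertices is the lifting property.
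\end{proof}

A Segal precategory $Z$ determines a category enriched in $\ho(\mM)$, with morphism objects $Z(x,y)$. Taking maps from $*$ in $\ho(\mM)$ gives an ordinary category $\tau_{\leq1}Z$. A map $f$ between Segal precategories is an \emph{equivalence} if each $Z(x,y)\to Y(fx,fy)$ is a weak equivalence and $\tau_{\leq1}f$ is essentially surjective. These are the equivalences of the associated enriched categories, so they satisfy 3 for 2 \cite[\S8.5]{S}. Level equivalences and trivial fibrations between Segal precategories are equivalences.

\begin{proposition}\label{DK}
A map between Segal precategories is in $\mW$ if and only if it is an equivalence. An isofibration between fibrant objects which lies in $\mW$ is a trivial fibration.
\end{proposition}
\begin{proof}
We first show that an isofibration $p:Z\to Y$ between fibrant objects, if it is an equivalence, is a trivial fibration. The Segal condition implies that each $Z(x)\to Y(px)$ is a weak equivalence. By (R) the matching maps are trivial fibrations, and it remains to prove surjectivity on objects.

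Given $y\in\Ob Y$, choose $z\in\Ob Z$ and an isomorphism from $y'=pz$ to $y$ in $\tau_{\leq1}Y$. Represent it and its inverse by edges $a,b$ of the quasicategory $NY$. Filling a horn gives a map $*\to Y(y',y,y')$ with faces $a$, $b$, and a third face homotopic in $\mM$ to the degenerate edge. The matching map
\[
Y(y',y,y')\to Y(y',y)\times Y(y,y')\times Y(y',y')
\]
is a fibration between fibrant objects. Lifting the homotopy, we may therefore assume that the third face is degenerate. The same applies to the other composite, so $a$ is invertible in $NY$. By (Q2) it extends to a map $J\to Y$, and lifting against $e$ gives an object over $y$.

Now let $f$ be any map between Segal precategories. Using level fibrant replacements, the factorization \eqref{path}, and a cofibrant replacement of the source, we may assume that $f$ is an isofibration between fibrant objects with cofibrant source. If $f$ is an equivalence, it is a trivial fibration and so lies in $\mW$. If $f\in\mW$, write $f=qj$ with $j$ a cofibration and $q$ a trivial fibration. By Lemma \ref{W}, $j$ lifts against $f$. So $f$ is a retract of $q$, and is an equivalence. The last statement follows from the first paragraph.
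\end{proof}

By Lemma \ref{W} and Proposition \ref{DK}, a map $A\to B$ is in $\mW$ exactly when an induced map $\Seg(\wt A)\to\Seg(\wt B)$ is an equivalence. This is the definition of a \emph{global weak equivalence} in \cite[\S14.5]{S}. Indeed, under Simpson's hypotheses $A\leftarrow\wt A\to\Seg(\wt A)$ are weak equivalences in his model structure with fixed objects, the cells $\sigma_n\odot u$ being his $\Psi([n],u)$. We use that name for the maps in $\mW$ from now on. A \emph{trivial $c$-cofibration} is a $c$-cofibration in $\mW$.

\section{Pushouts and left properness}\label{s:push}

Until Section \ref{s:why} we assume that $\mM$ is left proper. By \eqref{colimit}, the pushout of a level equivalence along an injective cofibration is then a level equivalence. The following lemma does the work which tractability does in \cite{S}.

\begin{lemma}\label{structure}
Let $i:A\to B$ be a $c$-cofibration. There is a Reedy cofibration $\tilde\imath:\wt A\to\wt B$ between cofibrant replacements of $A$ and $B$, lifting $i$, such that $i$ is a retract under $A$ of a composite
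\[
A\to A\cup^{\wt A}\wt B\to B''
\]
whose second map is a level trivial $c$-cofibration.
\end{lemma}
\begin{proof}
Choose $\wt A$, and obtain $\wt B$ by applying Proposition \ref{wfs}(1) to $\wt A\sqcup(\Ob B-\Ob A)\to B$. Put $B'=A\cup^{\wt A}\wt B$. The map $\wt B\to B'$ is a level equivalence by left properness, and hence so is $B'\to B$. Factor the latter as a level $c$-cofibration $B'\to B''$ followed by a trivial $c$-fibration. The first factor is level trivial by 3 for 2, and $i$ lifts against the second.
\end{proof}

A \emph{$c$-isofibration} will mean an isofibration between fibrant objects which is also a level $c$-fibration.

\begin{lemma}\label{square}
Every map $f:A\to B$ fits into a commutative square
\[
\begin{array}{ccc}
A&\longrightarrow&Pf\\
\downarrow&&\downarrow\\
B&\longrightarrow&\wh B
\end{array}
\]
whose horizontal maps are in $\mW$ and in which $Pf\to\wh B$ is a $c$-isofibration. If $B$ is fibrant we may take $\wh B=B$. If $\mM$ is accessible, the square may be chosen as an accessible functor of $f$.
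\end{lemma}
\begin{proof}
The map $\Seg(\wt A)\to A\cup^{\wt A}\Seg(\wt A)$ is a level equivalence, so its target is Segal. Let $\wh A$ be a level fibrant replacement of that target. Then $\wh A$ is fibrant, and $A\to\wh A$ is anodyne and lies in $\mW$. Do the same for $B$, or put $\wh B=B$ if $B$ is fibrant, and extend $f$ to $\wh A\to\wh B$.

Let $\wh A\to P_0\to\wh B$ be the path factorization. Factor $P_0\to\wh B$ as a level trivial $c$-cofibration $P_0\to Pf$ followed by a level $c$-fibration. Then $Pf$ is fibrant. The map $Pf\to\wh B$ has the lifting property for $e$, because $P_0\to\wh B$ has it and $P_0\to Pf$ is bijective on objects. So it is an isofibration by Lemma \ref{fibrant}.

In the accessible case, we have used only Propositions \ref{wfs} and \ref{seg}, finite limits and colimits, and the right adjoint $(-)^J$. All of these are accessible functors.
\end{proof}

\begin{proposition}\label{llp}
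A $c$-cofibration is trivial if and only if it has the left lifting property for $c$-isofibrations. In particular, the trivial $c$-cofibrations form a saturated class containing the anodyne maps.
\end{proposition}
\begin{proof}
If $i$ is trivial then so is the map $\tilde\imath$ of Lemma \ref{structure}. It has the lifting property by Lemma \ref{W}, and so does every level trivial $c$-cofibration. Hence $i$ has it. Conversely, if $i:A\to B$ has the lifting property, we can fill the square of Lemma \ref{square} to get
\[
A\xrightarrow{\ i\ }B\to Pi\to\wh B .
\]
Both composites of consecutive maps are in $\mW$, so $i\in\mW$.
\end{proof}

\begin{proposition}\label{proper}
The pushout of a global weak equivalence along a $c$-cofibration is a global weak equivalence.
\end{proposition}
\begin{proof}
Call $A\to B$ \emph{good} if $C\cup^AB\to C'\cup^AB$ is in $\mW$ for every map $C\to C'$ in $\mW$ under $A$. Good maps are closed under pushouts, composition, and retracts under the domain. Level trivial $c$-cofibrations are good, since their pushouts are level equivalences. By Lemma \ref{structure}, it remains to show that a Reedy cofibration $A\to B$ between cofibrant objects is good.

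Lift $A\to C\to C'$ to cofibrant replacements $A\to\wt C\to\wt C'$. The map $\wt C\cup^AB\to C\cup^AB$ is a level equivalence, and likewise for $C'$. So we may assume that $C$ and $C'$ are cofibrant. For fibrant $Z$,
\[
\Fun(C\cup^AB,Z)=\Fun(C,Z)\times_{\Fun(A,Z)}\Fun(B,Z)
\]
is a pullback of quasicategories along a fibration. Up to equivalence it is therefore unchanged when $C$ is replaced by $C'$.
\end{proof}

\begin{proposition}\label{cartesian}
If $i$ and $j$ are $c$-cofibrations then so is $i\pp j$. It is trivial if $i$ is.
\end{proposition}
\begin{proof}
Every injective cofibration is obtained by adding discrete objects and then applying a level injective cofibration. If $i$ and $j$ are bijective on objects, so is $i\pp j$, and its value at $(x,y)$ is $i(x)\pp j(y)$. With Proposition \ref{product}, this proves the first statement for both choices of $c$. It also shows that $i\pp j$ is level trivial if either factor is.

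For the second statement, apply Lemma \ref{structure} to both maps and use the saturation in Proposition \ref{llp}. This leaves the case where $i:A\to B$ and $j:C\to D$ are Reedy cofibrations between cofibrant objects. Then $i\times C$ is a trivial cofibration by Lemma \ref{W} and Proposition \ref{product}. So is its pushout, the first map in
\[
A\times D\to(A\times D)\cup^{A\times C}(B\times C)\to B\times D .
\]
The composite is in $\mW$, and we conclude by 3 for 2.
\end{proof}

\subsection{Why left properness is needed}\label{s:why}

Let $\mM$ again be any cartesian model category. For a diagram $V\xleftarrow{u}U\to C$ in $\mM$, define a precategory $T(V,U,C)$ with objects $0,1,2$. On a nondecreasing sequence, its value is $U$, $V$ or $C$ when the set of terms is respectively $\{0,1,2\}$, $\{0,1\}$ or $\{0,2\}$, and is $*$ otherwise. On the other sequences its value is $\emptyset$. The description of cells shows that
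\begin{equation}\label{T}
T(V,U,C)\to T(V,V,C\cup^UV)
\end{equation}
is a pushout of $\lambda_{2,1}\odot u$. The target of \eqref{T} is Segal.

\begin{proposition}\label{necessary}
Suppose $\PC(\mM)$ has a model structure with weak equivalences $\mW$ in which all Reedy cofibrations are cofibrations. Then $\mM$ is left proper.
\end{proposition}
\begin{proof}
Let $u:U\to V$ be a cofibration between cofibrant objects. Then $\lambda_{2,1}\odot u$ is an anodyne map between cofibrant objects, so it is a trivial cofibration in the given structure. Hence \eqref{T} is in $\mW$ for every $C$. A weak equivalence $C\to C'$ under $U$ induces a level equivalence $T(V,U,C)\to T(V,U,C')$. By 3 for 2, the map
\[
T(V,V,C\cup^UV)\to T(V,V,C'\cup^UV)
\]
is in $\mW$. Proposition \ref{DK} then shows that $C\cup^UV\to C'\cup^UV$ is a weak equivalence. In other words $u$ is good, in the sense of the proof of Proposition \ref{proper} applied to $\mM$.

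Now let $u$ be any cofibration, and lift it to a cofibration $\tilde u:\wt U\to\wt V$ between cofibrant replacements. Since $\tilde u$ is good, $\wt V\to U\cup^{\wt U}\wt V$ is a weak equivalence, and hence so is $U\cup^{\wt U}\wt V\to V$. As in Lemma \ref{structure}, $u$ is a retract under $U$ of a pushout of $\tilde u$ followed by a trivial cofibration. So $u$ is good.
\end{proof}

\begin{remark}
Left properness does not follow from Simpson's other hypotheses. Take the Boolean lattice $\{0,a,b,1\}$. Let $0\to a$ be the only weak equivalence other than identities, let all other maps be cofibrations, and let every map be a fibration. This is a tractable model category. It is cartesian, because a pushout-product of cofibrations with target $a$ has the identity of $a$ as a factor. The pushout of $0\to a$ along $0\to b$ is $b\to1$, which is not a weak equivalence.
\end{remark}

\section{The model category of $\mM$-enriched precategories}\label{s:model}

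We can now assemble the model structure. Define the \emph{$c$-fibrations} by the right lifting property for trivial $c$-cofibrations.

\begin{theorem}\label{almost}
Let $\mM$ be a left proper cartesian model category. With the $c$-cofibrations, the global weak equivalences and the $c$-fibrations, $\PC(\mM)$ satisfies all of the axioms of a left proper cartesian model category, except possibly that a map with non-fibrant target may fail to factor as a trivial cofibration followed by a fibration. The map $Z\to*$ is a $c$-fibration if and only if $Z$ is level $c$-fibrant and Segal.
\end{theorem}
\begin{proof}
The three classes are closed under retracts, and $\mW$ satisfies 3 for 2. The trivial $c$-fibrations are $c$-fibrations and lie in $\mW$. Conversely, a $c$-fibration in $\mW$ is a trivial $c$-fibration, by Proposition \ref{wfs}(3) and the retract argument. This gives both lifting axioms and one factorization. Left properness and the cartesian property are Propositions \ref{proper} and \ref{cartesian}. The description of the $c$-fibrations $Z\to*$ follows from Lemma \ref{fibrant} and Proposition \ref{llp}.

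If the target of $f:A\to B$ is fibrant, Lemma \ref{square} factors $f$ as a map $A\to Pf$ in $\mW$ followed by a $c$-isofibration. The latter is a $c$-fibration by Proposition \ref{llp}. It suffices to factor $A\to Pf$ as a $c$-cofibration followed by a trivial $c$-fibration.
\end{proof}

\subsection{The remaining factorization}

The next lemma is the argument by which Garner, K\k{e}dziorek and Riehl prove Theorem \ref{lift} \cite[\S2]{GKR}, stated in the form that we need.

\begin{lemma}\label{cloven}
Let $\mC$ be locally presentable and $\mL$ a class of maps closed under pushouts. Suppose given an accessible functorial factorization $A\xrightarrow{l_f}Ef\xrightarrow{r_f}B$ of the maps $f:A\to B$, such that:
\begin{itemize}
\item[\rm(a)] each $r_f$ has the right lifting property for $\mL$;
\item[\rm(b)] if there is a map $s:B\to Ef$ with $r_fs=1$ and $sf=l_f$, then $f\in\mL$.
\end{itemize}
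Then there is an accessible functorial factorization of every map as a map in $\mL$ followed by a map with the right lifting property for $\mL$.
\end{lemma}
\begin{proof}
Let $\mD$ be the category of pairs $(f,s)$ as in (b); its morphisms are the commutative squares compatible with $s$. It is obtained from the category of arrows of $\mC$ by an inserter and two equifiers of accessible functors, so it is accessible \cite[2.72, 2.76]{AR}. The forgetful functor to arrows creates colimits: if $f=\colim f_i$, then the maps $B_i\to Ef_i\to Ef$ determine $s$. Hence $\mD$ is locally presentable, and the forgetful functor has an accessible right adjoint $R$.

Fix $f:A\to B$ and write $Rf=(j,s)$. For $C\in\mC$, the morphisms $(1_C,l_{1_C})\to(j,s)$ in $\mD$ correspond to maps from $C$ to the domain of $j$. By adjunction they also correspond to maps $C\to A$. So the counit is invertible on domains, and provides an accessible functorial factorization
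\[
A\xrightarrow{\ j\ }Z\xrightarrow{\ p\ }B ,
\]
with $j\in\mL$ by (b).

We show that $p$ has the lifting property. After taking a pushout, the problem is as follows. Given $m:Z\to Z'$ in $\mL$ and $p':Z'\to B$ with $p'm=p$, find $\rho:Z'\to Z$ with $\rho m=1$ and $p\rho=p'$. By (a) there is a map $s':Z'\to E(mj)$ such that
\[
r_{mj}s'=1,\qquad s'm=E(1,m)\,s .
\]
Then $(mj,s')$ is an object of $\mD$, and $(1,m):(j,s)\to(mj,s')$ is a morphism. The square $(1,p'):mj\to f$ is adjoint to a morphism $(1,\rho):(mj,s')\to(j,s)$ with $p\rho=p'$. The endomorphism $(1,\rho m)$ of $Rf$ commutes with the counit, so it is the identity.
\end{proof}

\begin{theorem}\label{main}
Let $\mM$ be an accessible cartesian model category, and let $c$ be either ``Reedy'' or ``injective''. Then $\PC(\mM)$ has a model structure $\PC_c(\mM)$, with the $c$-cofibrations as cofibrations and the global weak equivalences as weak equivalences, if and only if $\mM$ is left proper.

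In that case $\PC_c(\mM)$ is accessible, left proper and cartesian, and it is combinatorial if $\mM$ is. Its fibrant objects are the level $c$-fibrant Segal precategories.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{necessary}. Suppose $\mM$ is left proper. We apply Lemma \ref{cloven} to the class $\mL$ of trivial $c$-cofibrations, which is saturated by Proposition \ref{llp}. For $f:A\to B$, let $A\to E_1f\to B$ be the accessible factorization of Proposition \ref{wfs}(3). With the notation of Lemma \ref{square}, put
\[
Ef:=E_1f\times_{\wh B}Pf .
\]
The map $Ef\to B$ is a pullback of a $c$-isofibration followed by a trivial $c$-fibration, so (a) holds. Suppose given $s$ as in (b). Its first component makes $f$ a retract of a $c$-cofibration. Its second component fills the square of Lemma \ref{square}, so $f\in\mW$ by Lemma \ref{W}. Thus (b) holds. The missing factorization therefore exists and is accessible, and Theorem \ref{almost} gives the rest, apart from the statement about combinatorial $\mM$.

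In that case the $c$-cofibrations are generated by a set. For Reedy cofibrations, take $\emptyset\to*$ and the $\partial_n\odot u$ with $u$ a generating cofibration. For injective ones, use the last sentence of Theorem \ref{lift}. The trivial Reedy fibrations are thus defined by lifting against a set, so they form an accessible and accessibly embedded subcategory of the category of arrows \cite[Proposition 3.3]{RosComb}. By Proposition \ref{DK}, $\mW$ is the inverse image of this subcategory under the accessible functor $f\mapsto(Pf\to\wh B)$. So $\mW$ is accessible and accessibly embedded too \cite[2.50]{AR}. Smith's theorem \cite[1.7, 1.15]{Beke} says that a model structure on a locally presentable category, with such weak equivalences and with a generating set of cofibrations, is combinatorial.
\end{proof}

\section{The role of tractability and accessibility}\label{s:role}

Both examples in this section come from one source of cartesian closed categories.

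Let $\mA$ be a locally small, complete and cocomplete additive category. The objects of $\Fam(\mA)$ are the set-indexed families $(X_i)_{i\in I}$ of objects of $\mA$, which we call their \emph{members}. A map $(X_i)\to(Y_j)$ is a function $\phi$ on indices together with maps $X_i\to Y_{\phi(i)}$. This category is locally small and complete. It is cocomplete, by a formula like \eqref{colimit}. It is also cartesian closed \cite{LV}: since products have members $X_i\oplus Y_j$, the exponential $Y^X$ is the family indexed by the maps $\phi:X\to Y$, with members $\prod_iY_{\phi(i)}$. We identify $\mA$ with the families having one member. This inclusion preserves connected colimits and takes $0$ to $*$.

\subsection{The injective structure need not be tractable}

\begin{proposition}\label{nontractable}
There is a tractable left proper cartesian model category $\mM$ such that $\PC_{\rm inj}(\mM)$ is not tractable.
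\end{proposition}
\begin{proof}
Let $\mM$ be the locally presentable category $\Fam(\mathrm{Ab})$. The maps $\emptyset\to\mathbb Z^n$, $n\geq0$, generate a weak factorization system. Its left class consists of the maps $X\to X\sqcup Q$, where the members of $Q$ are free of finite rank. This class is closed under pushout-products and contains $\emptyset\to*$. Taking it as the cofibrations, and declaring every map to be a weak equivalence, we obtain a tractable left proper cartesian model category.

Let $G_\bullet$ be a simplicial abelian group, free of finite rank in each degree, with $\pi_0=\mathbb Z/2$. Define $B$ with objects $0,1,2$ as follows. On a nondecreasing sequence with set of terms $\{0,1,2\}$, in which $2$ occurs $m+1$ times, its value is $G_m$. On a nondecreasing sequence with set of terms $\{0,1\}$ its value is $\mathbb Z/2$. The value is $*$ on the other nondecreasing sequences, and $\emptyset$ elsewhere. The transition maps come from $G_\bullet$ and its augmentation. Let $A\subset B$ be obtained by replacing each $G_m$ by $\emptyset$. Then $A\to B$ is an injective cofibration.

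If $\PC_{\rm inj}(\mM)$ were tractable, $B$ would be a retract under $A$ of some $A'$, obtained from $A$ by successively attaching injective cofibrations $C\to D$ between injectively cofibrant objects. Call a member of $D(x)$ \emph{new} if it does not come from $C$. For a nonconstant sequence $z$, the members of $A'(z)$ are those of $A(z)$ together with the new members of the cells at the sequences over $z$.

As $A(0,1,2)$ is empty, the section $B\to A'$ sends $G_0$ into a new member $H_0$ of $D(x_0,x_1,x_2)$, for one of the cells $C\to D$. The last degeneracy takes $H_0$ into a member $H_1$ of $D(x_0,x_1,x_2,x_2)$, and the last two faces take $H_1$ back to $H_0$. Hence $H_1$ is new, and it is the member of $A'(0,1,2,2)$ which receives $G_1$. It follows that
\[
G_0\to H_0\to D(x_0,x_1)
\]
coequalizes the two faces $G_1\to G_0$, and so factors through $\mathbb Z/2$. It is therefore zero, as the members of $D(x_0,x_1)$ are free. But composing it with $D\to A'\to B$ gives the augmentation $G_0\to\mathbb Z/2$. This is a contradiction.
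\end{proof}

\subsection{Why accessibility cannot be omitted}

Cassidy, H\'ebert and Kelly \cite{CHK} obtain a factorization system from a reflection by intersecting subobjects, and this can require a proper class of steps. The example below obstructs the analogous process for the Segal condition. It uses operations indexed by all ordinals, a traditional source of such pathologies \cite{AHS}.

\begin{lemma}\label{additive}
There is a locally small, complete and cocomplete additive category $\mB$, with a map $F\to G_0$ which factors through monomorphisms $G_\beta\to G_0$ indexed by the ordinals, and with the following property. If $F\to G_0$ factors through a monomorphism $S\to G_0$, then for some $\beta$ there is no map $S\to G_\beta$ over $G_0$.
\end{lemma}
\begin{proof}
Fix a field $k$. An object of $\mB$ consists of the following data, indexed by the ordinals $\alpha$:
\begin{itemize}
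\item a vector space $D_0$, and vector spaces $W_\alpha$ which vanish for all large $\alpha$;
\item linear maps $w_\alpha:D_\alpha\to W_\alpha$, where recursively $D_{\alpha+1}=\ker w_\alpha$, and $D_\alpha=\bigcap_{\gamma<\alpha}D_\gamma$ for a limit ordinal $\alpha$; the $D_\alpha$ are then eventually equal to a subspace $D_\infty$;
\item an increasing family of subspaces $P_\alpha\subset D_\infty$, equal to $D_\infty$ for all large $\alpha$.
\end{itemize}
A morphism consists of linear maps on $D_0$ and on the $W_\alpha$ which commute with the $w_\alpha$ and preserve the $P_\alpha$. This category is additive and locally small, and limits are computed componentwise.

To construct the colimit of a small diagram $(X^i)$, put $D_0=\colim D^i_0$. Suppose $D_\alpha\subset D_0$ has been defined and contains the images of the $D^i_\alpha$. Let $W_\alpha$ be the pushout of
\[
D_\alpha\leftarrow\colim_iD^i_\alpha\to\colim_iW^i_\alpha ,
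\]
with the evident $w_\alpha$. Its kernel contains the images of the $D^i_{\alpha+1}$, so the recursion continues. Choose $\gamma$ such that all $W^i_\alpha$ vanish for $\alpha\geq\gamma$. Then $D_{\gamma+1}$ is the sum of the images of the $D^i_\infty$, and $W_\alpha=0$ for $\alpha>\gamma$. Let $P_\alpha$ be the sum of the images of the $P^i_\alpha$; it equals $D_\infty=D_{\gamma+1}$ for large $\alpha$. We have defined an object of $\mB$, and the universal property follows by induction on $\alpha$.

Let $F$ have $D_0=W_0=k$ and $w_0=1$, with everything else zero. Let $G_\beta$ have $D_0=k$ and all $W_\alpha=0$, with $P_\alpha=k$ exactly when $\alpha\geq\beta$. The identity of $k$ gives maps $F\to G_\beta\to G_0$, and the second is a monomorphism.

Suppose $F\to G_0$ factors through a monomorphism $S\to G_0$. The functor $W_\alpha$ is represented by the object whose only nonzero component is $W_\alpha=k$, so it preserves monomorphisms. Thus all $W_\alpha(S)$ vanish, and $D_0(S)=D_\infty(S)=P_\beta(S)$ for some $\beta$. The map $D_0(S)\to k$ is nonzero, whereas $P_\beta(G_{\beta+1})=0$. So there is no map $S\to G_{\beta+1}$ over $G_0$.
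\end{proof}

\begin{theorem}\label{counter}
There is a proper cartesian model category $\mM$, with functorial factorizations and with every object fibrant and cofibrant, such that the Reedy cofibrations and the global weak equivalences do not define a model structure on $\PC(\mM)$.
\end{theorem}
\begin{proof}
Put $\mA=\mB^o$, so that we have maps $G_0\to G_\beta\to F$ in $\mA$, the first being an epimorphism. Let $\mM=\Fam(\mA)$, with the isomorphisms as weak equivalences and with every map a cofibration and a fibration. Then every map of precategories is a level fibration. The Reedy cofibrations, like the injective ones, are all of the maps which are injective on objects.

For a map $U\to C$ in $\mA$ write $T(U,C)=T(*,U,C)$. Put $X=T(0,0)$ and $Y=T(G_0,F)$, and consider the zero map $X\to Y$. It factors through each $T(G_0,G_\beta)$. Since $G_0\to G_\beta$ has zero cokernel, \eqref{T} is an anodyne retraction $T(G_0,G_\beta)\to X$. So $X\to T(G_0,G_\beta)$ is a trivial cofibration.

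Suppose $X\to Y$ factors as a trivial cofibration $X\to Z$ followed by a fibration. Lifting gives maps $T(G_0,G_\beta)\to Z$ over $Y$ for all $\beta$.

For $C\in\mA$ under $G_0$, consider the lifts of $Z\to Y\to T(G_0,0)$ to $T(G_0,C)$. Such a lift consists of a map $Z(z)\to C$ for each sequence $z$ whose image is nondecreasing with set of terms $\{0,2\}$. These are subject to a set of naturality equations, which involve the $Z(z)$ and the map $G_0\to C$. Hence there is a universal lift $Z\to T(G_0,S)$: the object $S$ is a quotient, by a coequalizer in $\mA$, of the direct sum of $G_0$ and all members of these $Z(z)$. The map $Z\to Y$ gives $S\to F$ under $G_0$. The composites $T(G_0,G_\beta)\to Z\to T(G_0,S)$ give maps $G_\beta\to S$ under $G_0$. By Lemma \ref{additive}, we will have a contradiction once we show that $G_0\to S$ is an epimorphism.

Let $g:S\to C$ in $\mA$ vanish on $G_0$. Then $g$ and $0$ give two maps
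\[
Z\to T(G_0,C)\to T':=T(0,C),
\]
which agree on $X$. The precategory $T'$ is Segal, and hence fibrant. Every map $J\to T'\times T'$ is constant, so the diagonal of $T'$ is an isofibration by Lemma \ref{fibrant}. By Proposition \ref{llp}, $X\to Z$ lifts against this diagonal, so the two maps are equal. Their components at the sequences over $\{0,2\}$ determine the maps $S\to C$, and therefore $g=0$.
\end{proof}

\section{Iterated higher categories}

The output of Theorem \ref{main} is a possible input, for either choice of cofibrations.

\begin{corollary}
Let $\mM$ be an accessible left proper cartesian model category, and let each of $c_1,\dots,c_n$ be ``Reedy'' or ``injective''. Then $\PC_{c_n}\cdots\PC_{c_1}(\mM)$ is an accessible left proper cartesian model category. It is combinatorial if $\mM$ is. \qed
\end{corollary}

As in \cite[\S22.5]{S}, the fibrant and cofibrant objects of this category, with their exponentials, form an $(n+1)$-category of weakly $\mM$-enriched $n$-categories. Proposition \ref{nontractable} shows that the injective version of this iteration can leave the class of tractable model categories at its first step.

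For an example outside of the combinatorial setting, take the $\Delta$-generated spaces, with the homotopy equivalences and the Hurewicz fibrations. This model category is accessible and cartesian but not combinatorial \cite[\S\S2, 4]{Gaucher}. It is left proper because every object is cofibrant. We obtain cartesian model categories of topological Segal $n$-categories in which the spaces of top-dimensional morphisms are considered up to homotopy equivalence.

The category of all compactly generated spaces is not locally presentable. With its Hurewicz structure it satisfies the hypotheses of Theorem \ref{almost}, but we have not decided whether the remaining factorization exists there.

\end{document}
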